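\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\title{Representation of Squares by Singular Cubic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We establish the Hardy--Littlewood formula for $C(x)=y^2$ whenever the cubic form $C$ depends on at least six variables and its singular locus has codimension at least four. In codimension three the formula can fail. The weight is any smooth function and the relative error is $O(1/\log X)$, which is new even for nonsingular forms in six variables. The proof uses the functional equation of Zagier's quadratic $L$-series, a stratification of character sums, and a large sieve argument.
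\end{abstract}

\section{Introduction}
Let $C\in\Z[x_1,\dots,x_n]$ be a cubic form, possibly singular. Write $n_0$ for the dimension of the span of its partial derivatives, which is the number of variables on which $C$ really depends. Write $\sigma$ for the codimension of $\{\nabla C=0\}$ in $\mathbb A^n$. A nonsingular form has $\sigma=n_0=n$. For $w\in C_c^\infty(\R^n)$ we study
\[
\Upsilon(X)=\sum_{\substack{(x,y)\in\Z^{n+1}\\ C(x)=y^2}}w(x/X).
\]
The singular integral and singular series are
\[
\mathcal J=\int_{C(x)>0}\frac{w(x)}{\sqrt{C(x)}}\,dx,\qquad
\mathfrak S=\prod_p\lim_{j\to\infty}\frac{\#\{(x,y)\bmod p^j: C(x)\equiv y^2\}}{p^{jn}}.
\]

\begin{thm}\label{main}
Suppose that $n_0\ge6$ and $\sigma\ge4$. Then $\mathcal J$ and $\mathfrak S$ converge absolutely, $\mathfrak S>0$, and
\[
\Upsilon(X)=X^{n-\frac32}\Bigl(\mathcal J\mathfrak S+O\Bigl(\frac1{\log X}\Bigr)\Bigr).
\]
If $n_0\ge7$ and $\sigma\ge5$, then $1/\log X$ may be replaced by $X^{-\delta}$ for some $\delta>0$.
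\end{thm}

As $w$ is unrestricted, approximation from above and below also gives an asymptotic formula for the unweighted number of solutions with $x$ in an expanding box. The condition $\sigma\geq 4$ is best possible.

\begin{thm}\label{sharp}
Let $n\ge6$. The form $x_1(x_4^2+\dots+x_n^2)+x_2x_3^2$ has $n_0=n$ and $\sigma=3$. For this form there is no constant $\mathfrak S$ such that $X^{3/2-n}\Upsilon(X)\to\mathcal J\mathfrak S$ for all $w$ supported in $\{C>0\}$.
\end{thm}

Grimmelt and Sawin \cite{GS} proved the asymptotic formula for nonsingular $C$ with $n\ge6$, with relative error $(\log X)^{-\delta}$ for an unspecified $\delta>0$. They use one particular weight, centred at a point where the Hessian is nonzero. That weight is a smooth function of $x/X$ and $y^2/X^3=C(x/X)$, so their theorem is contained in Theorem \ref{main}. Their method descends from the work of Heath-Brown \cite{HB} and Hooley \cite{H9} on cubic forms in ten and nine variables. For singular forms the best result known to us is that of Diao and Wurzinger \cite[Theorem 1.3]{DW}. It applies to general equations $F(x)=g(y)$, and for our equation it requires $\sigma\ge10$.

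In section \ref{prep} we expand the indicator function of the squares by means of Zagier's $L$-series \cite{Z}. This takes the place of the delta-method and leaves no frequency dual to $y$. We are led to sums $F_q(m)$ which, for prime $q$, are
\[
F_p(m)=p^{-n}\sum_{x\,(p)}\Bigl(\frac{C(x)}p\Bigr)e_p(m\cdot x).
\]
The main range is $q\asymp X^{3/2}$, $|m|\asymp X^{1/2}$. A $d$-dimensional family of $m$ on which $F_q(m)$ has size $q^{-k/2}$ therefore contributes about $X^{(3+d-3k/2)/2}$ to the relative error. In subsection \ref{primes} we show that $k\ge\sigma$ for every $m$, because $C$ has odd degree, and we bound $d$ in terms of $k$.

In subsections \ref{cubefree} and \ref{cubefull} we obtain a power saving except on linear spaces with $(k,d)=(6,6)$ or $(4,3)$. On these the sums are multiplicative in $q$ up to sign. The large sieve of section \ref{add} then gives cancellation over the small prime factors of $q$. Section \ref{proof} completes the proof.

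Several tools are borrowed. The treatment of powerful moduli by stationary phase and Weyl differencing goes back to Heath-Brown \cite{HB}. The stratification is in the manner of Fouvry and Katz \cite{FK}. Stratifications, second moments, Pila's bound and the geometric sieve are combined by Bonolis, Browning, Glas and Wang \cite{BBGW} in their proof that cubic forms in ten variables have a zero, and subsection \ref{cubefree} is close to that work. Their geometric input assumes that there is no rational zero; we use Lemma \ref{geom} instead. The large sieve was brought into the delta-method, conditionally, by Wang \cite{W}.

\begin{rmk}
One expects the formula to hold for $n_0=4,5$ as well, and always with a power saving. We prove neither. When $n=6$, the primes $q\asymp X^{3/2}$ contribute $O(1/\log X)$ in absolute value, and we find no cancellation among them.
\end{rmk}

\section{Preparation}\label{prep}
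After a unimodular substitution, $C$ involves only $n_0$ variables. Poisson summation in the others replaces $w$ by its integral over them, with negligible error. So from now on we assume $n_0=n\ge6$ and $\sigma\ge4$.

Implied constants may depend on $C$, $w$, a large number $A$ and a small number $\ve$. The last two may change between occurrences. We write $\E$ for an average, $|\cdot|$ for the maximum norm, and $q\sim R$ for $R<q\le2R$. The integer $N$ depends only on $C$, and is divisible by $6$ and by the finitely many primes excluded below.

Let $M(x)$ be the Hessian matrix of $C$. Then $M(x)y=M(y)x$ and $M(x)x=2\nabla C(x)$. The linear map $x\mapsto M(x)$ is injective because $n_0=n$. Consider the affine cones
\[
V=\{C=0\},\qquad S=\{\nabla C=0\},\qquad R_\rho=\{x:\operatorname{rank}M(x)\le\rho\}.
\]
Here $V$ is irreducible and $\dim S\le n-4$. For $m\ne0$ let $\Gamma_m$ be the set of $x\in V\setminus S$ with $\nabla C(x)$ proportional to $m$. The pairs $(x,m)$ with $x\in\Gamma_m$ form an irreducible variety of dimension $n$. The closure of its second projection is the dual variety $V^*$, which lies in no hyperplane.

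\begin{lem}\label{geom}
We have $\dim R_1\le n-5$, $\dim R_\rho\le n-5+\rho$ for $2\le\rho\le4$, and $\dim V^*\ge5$.
\end{lem}
\begin{proof}
Let $Z$ be a component of $R_1$ of dimension at least $2$. If $z,z'\in Z$ are not proportional, then the rank one matrices $M(z)$ and $M(z')$ have different images. Hence $M(z)z'=M(z')z$ is zero. By continuity this holds for all $z,z'\in Z$, so the span of $Z$ lies in $S$. The span is larger than $Z$, as $M(z+z')$ has rank $2$ in general. Thus $\dim Z\le n-5$.

Next suppose that an irreducible variety $R$ has codimension $j$, that $M$ has generic rank $\rho$ on it, and that $j+\rho\le4$. Take a general $x\in R$ and put $K=\ker M(x)$. Differentiating $M(x)y=0$ along $R$ gives Davenport's identity \cite{Dav}, namely $y^TM(v)y=0$ for $y\in K$ and $v\in T_xR$. So $\nabla C$ maps $K$ into a space of dimension $j$, and $\dim(K\cap S)\ge n-\rho-j\ge n-4$. Therefore $K$ contains a component $S'$ of $S$ of dimension $n-4$, the same one for all general $x$. Thus $M(s)x=0$ for $s\in S'$ and $x\in R$. If $j\le1$, this gives $S'\subset R_1$, which is impossible. The bound for $R_1$ also excludes $\rho\le1$. Hence $j=\rho=2$.

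The pairs $(x,y)$ with $x\in R$ general and $y\in\ker M(x)$ form an irreducible variety of dimension $2n-4$. Since $M(y)x=0$, the closure $R'$ of its second projection satisfies the same hypothesis as $R$. So $\dim R'=n-2$, and $\ker M(x)=R'$ for general $x\in R$. Now $M$ embeds $R$ in the $3$-dimensional space of symmetric matrices that kill $R'$. This contradicts $n\ge6$ and proves the second bound.

For the last bound we reduce to $n=6$. If $n\ge7$, a general hyperplane section still has $\sigma\ge4$, and its dual variety lies in the closure of a projection of $V^*$. It is also not a cone. Indeed, if $C|_{m^\perp}$ has a vertex $v\ne0$, then the linear form $m$ divides the quadratic form $M(v)$, and such $m$ form a set of dimension at most $\dim R_2<n$.

Let then $n=6$ and suppose $\dim V^*\le4$. The general contact locus of a projective variety is linear. So a general $x\in V$ lies in a $2$-dimensional subspace on which $\nabla C$ is a fixed vector times a binary quadratic form. The zeros of this form lie in $S$. Since $\dim(S+S)\le4<\dim V$, the form has a double zero $z$, and then $M(z)x=0$. Thus the spaces $\ker M(z)$ with $0\ne z\in S$ cover a dense subset of $V$. Projectively, $z$ runs over a set of dimension at most $1$, and only finitely many $z$ have rank $1$. Hence a dense subset of $V$ is covered by $4$-dimensional subspaces contained in $V$. A general linear section of $V$ is then a smooth cubic surface with infinitely many lines, a contradiction.
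\end{proof}

\subsection{Detecting squares}
Put
\[
A_q(k)=\frac1q{\sum_{a\,(q)}}^{*}\sum_{y\,(q)}e_q\bigl(a(y^2-k)\bigr),\qquad
L_k(s)=\zeta(2s)\sum_{q\geq 1}\frac{A_q(k)}{q^s}=\sum_{q\ge1}\frac{\lambda_q(k)}{q^s}.
\]
Then $\sum_{d\mid q}A_d(k)$ counts the square roots of $k$ modulo $q$, so $L_k$ is Zagier's series of discriminant $4k$. We use the following facts from \cite[Proposition 3]{Z}; see also \cite[section 2]{SY}. First, $L_0(s)=\zeta(2s-1)$. For $k\ne0$ the function $L_k$ is entire unless $k$ is a square, in which case its only pole is simple, at $s=1$, with residue $1$. It has polynomial growth in vertical strips. Finally $(4|k|/\pi)^{s/2}\Gamma((s+\mathfrak a)/2)L_k(s)$ is invariant under $s\mapsto1-s$, where $\mathfrak a=0$ for $k>0$ and $\mathfrak a=1$ for $k<0$.

\begin{lem}\label{detect}
There is a smooth function $h$ on $(0,\infty)\times\R$ such that, for $k\in\Z$ and $Q\ge1$,
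\[
\#\{y\in\Z:y^2=k\}=\frac1Q\sum_{q\ge1}A_q(k)\,h\Bigl(\frac qQ,\frac k{Q^2}\Bigr)+O(Q^{-A}).
\]
For bounded $u$ we have
\begin{align}
(t\partial_t)^i\partial_u^jh(t,u)&\ll_{i,j}(t+|u|)^{-1/2-j}(1+t)^{-A},\label{h1}\\
h(t,u)-\one_{u>0}|u|^{-1/2}&\ll t|u|^{-1/2}(t+|u|)^{-1}\qquad(t\le1,\ u\ne0).\label{h2}
\end{align}
\end{lem}
\begin{proof}
Fix $f\in C_c^\infty(0,\infty)$ with $\int f=2$. Let $f_+(v)=2\int f(y)\cos(2\pi vy)\,dy$, and define $f_-$ with the sine in place of the cosine. For $k\ne0$ of sign $\pm$, Mellin inversion and the functional equation give, as for a primitive Dirichlet character,
\[
\frac1Q\sum_q\lambda_q(k)f\Bigl(\frac qQ\Bigr)=\#\{y:y^2=k\}+\frac1{2\sqrt{|k|}}\sum_q\lambda_q(k)f_\pm\Bigl(\frac{qQ}{4|k|}\Bigr).
\]
For $k=0$ the left side is $Q^{-1}\sum_jjf(j^2/Q)=1+O(Q^{-A})$. So the identity holds with $h(t,u)=t^{-1/2}(h_1(t)+h_2(u/t))$, where
\[
h_1(t)=t^{1/2}\sum_{j\ge1}f(tj^2)-c_0,\qquad
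h_2(v)=c_0-\frac1{2\sqrt{|v|}}\sum_{j\ge1}f_{\operatorname{sgn}v}\Bigl(\frac{j^2}{4|v|}\Bigr),\qquad h_2(0)=c_0,
\]
and $c_0=\int_0^\infty f(y^2)\,dy$. Clearly $h_1(t)=-c_0$ for large $t$, and $h_2-c_0$ vanishes to infinite order at $0$.

The Fresnel integrals give $\int_0^\infty f_\pm(y^2)\,dy=c_0$. Also $f_+(0)=4$ and $f_-(0)=0$. By Poisson summation in $j$, the function $h_1$ vanishes to infinite order at $0$, and $h_2(v)-\one_{v>0}|v|^{-1/2}$ decays rapidly with all its derivatives as $|v|\to\infty$. These properties imply \eqref{h1} and \eqref{h2}.
\end{proof}

We take $Q=X^{3/2}$ and apply Poisson summation in $x$. This gives
\begin{equation}\label{expand}
\Upsilon(X)=X^{n-\frac32}\sum_{q\ge1}\sum_{m\in\Z^n}F_q(m)I_q(m)+O(1),
\end{equation}
where
\[
F_q(m)=\E_{x\,(q)}A_q(C(x))e_q(m\cdot x),\qquad I_q(m)=\int w(x)h(q/Q,C(x))e_q(-Xm\cdot x)\,dx.
\]

\subsection{Bounds for the integral}
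Let $B$ be a large constant, which we enlarge when convenient. For $T\ge1$ and $K,L>0$ put $\gamma_T(y)=(1+T^{1/2}|C(y)|)^{-1}$ and
\[
\Psi_\infty(m;T,K,L)=T^{1/2}\int_{|y|\le B}\int_{B^{-1}\le|\alpha|\le B}\gamma_T(y)\one_{|m-\alpha K\nabla C(y)|\le L}\,d\alpha\,dy.
\]
In suitable coordinates the coefficient of $x_1^3$ in $C$ is nonzero. So the set where $|y|\le B$ and $|C(y)|\le\eta$ has measure $O(\eta^{1/3})$, and
\begin{equation}\label{gamma}
\int_{|y|\le B}\gamma_T(y)\,dy\ll T^{-1/6}.
\end{equation}

\begin{lem}\label{integral}
For real $q\sim R$ we have
\[
|I_q(m)|+|q\partial_qI_q(m)|\ll\sum_{T\ge1}\ \sum_{\nu\ge1+TR/Q}\nu^{-A}\,\Psi_\infty\Bigl(m;T,\frac{TR}X,\frac{\nu T^{1/2}R}X\Bigr),
\]
where $T$ and $\nu$ run over powers of $2$.
\end{lem}
\begin{proof}
Put $t=q/Q$ and $\xi=Xm/q$. As in Hooley's work \cite{H8}, homogeneity lets us differentiate without loss. We have $q\partial_q=t\partial_t-\xi\cdot\nabla_\xi$, and $-\xi\cdot\nabla_\xi$ acts on the amplitude as $n+x\cdot\nabla_x$. So $q\partial_qI_q$ is a sum of integrals of the same shape as $I_q$, with $h$ replaced by $h$, $t\partial_th$ or $u\partial_uh$. It suffices to bound $I_q$ using only \eqref{h1} with $i=0$.

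Cut $h$ off smoothly outside a bounded range of $u$, and write it as $\int\Phi(\tau)e(\tau u)\,d\tau$. A dyadic decomposition in $t+|u|$ gives
\[
\Phi^{(j)}(\tau)\ll(1+|\tau|)^{-1/2-j}(1+t+t|\tau|)^{-A}.
\]
The range $|\tau|\ll1$ contributes $O((1+t)^{-A}(1+|\xi|)^{-A})$, which is covered by the terms with $T=1$.

For a smooth dyadic piece $|\tau|\asymp T$, insert $1=T^{n/2}\int\phi(T^{1/2}(x-y))\,dy$ with $\phi\in C_c^\infty(\R^n)$, and put $x=y+T^{-1/2}v$. If $T^{1/2}|C(y)|$ is large, then $C(x)\asymp C(y)$, and one integration by parts in $\tau$ gains the factor $\gamma_T(y)$. Up to a term independent of $v$ and a function with bounded derivatives, the phase is $T^{-1/2}v\cdot(\tau\nabla C(y)-\xi)$. Repeated integration by parts in $v$ bounds the piece by
\[
T^{-1/2}(1+tT)^{-A}\int_{|y|\le B}\int_{|\tau|\asymp T}\gamma_T(y)\bigl(1+T^{-1/2}|\xi-\tau\nabla C(y)|\bigr)^{-A}d\tau\,dy.
\]
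Now substitute $\tau=\alpha TR/q$ and decompose the last factor dyadically.
\end{proof}

\section{Exponential Sums}
\subsection{Prime powers, primes and prime squares}\label{primes}
For coprime $q_1,q_2$ we have $F_{q_1q_2}(m)=F_{q_1}(\bar q_2m)F_{q_2}(\bar q_1m)$. For $(j,q)=1$, rescaling $x$ gives
\begin{equation}\label{hom}
F_q(j^2m)=F_q(m),\qquad\text{and}\qquad F_q(jm)=\Bigl(\frac jq\Bigr)F_q(m)\quad\text{if $q$ is odd}.
\end{equation}

Call $l$ \emph{square-full away from $N$} if $p^2\mid l$ whenever $p\mid l$ and $p\nmid N$. Define \emph{cube-full away from $N$} in the same way. For such $l$ write $l=c^2b$, where $c^2$ is the largest square factor of $l$, except that we take $c$ odd if $32\nmid l$. Then $b\ll c$. Put
\[
g_l(x)=b^{3/2}\one_{c\mid C(x)}\prod_{p\mid b,\ p\nmid N}p^{-\frac12\operatorname{rank}_{\F_p}M(x)},\qquad
\Psi_l(m)=\frac cb\,\E_{a,x}\,g_l(x)\one_{m\equiv a\nabla C(x)\,(c)},
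\]
where $a\in(\Z/c\Z)^\times$ and $x\in(\Z/c\Z)^n$. The function $\Psi_l(m)$ is multiplicative in $l$. As a function of $m$ it has period $c$ and is invariant under multiplication by units modulo $c$.

\begin{lem}\label{major}
If $l$ is square-full away from $N$, then $F_l(m)\ll\Psi_l(m)$.
\end{lem}
\begin{proof}
Let $l=p^j$. We have $F_l(m)=l^{-1}\sum_a^*G(a)\,\E_xe_l(m\cdot x-aC(x))$. The Gauss sum $G(a)$ has modulus $l^{1/2}$, or at most $(2l)^{1/2}$ if $p=2$. This settles the case $c=1$.

Otherwise $G(a)$ is periodic modulo $l/c$. Averaging over $a$ in its class modulo $l/c$ imposes $c\mid C(x)$. Averaging over $x$ in its class modulo $l/c$ imposes $m\equiv a\nabla C(x)\pmod c$. If $j$ is odd and $p\nmid N$, the remaining average over $x$ in a class modulo $c$ is a normalised Gauss sum modulo $p$ with matrix $-aM(x)/2$. Its modulus is at most $p^{-\frac12\operatorname{rank}M(x)}$. Thus $|F_l|\le\Psi_l$ for odd $p$, and the lemma follows by multiplicativity.
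\end{proof}

The next proof uses Lemmas \ref{lisse} and \ref{weights} from subsection \ref{sheaves}.

\begin{lem}\label{strata}
There are closed cones $Z_3\subset Z_4\subset\dots\subset Z_n=\mathbb A^n$, defined over $\Q$, with the following properties.
\begin{itemize}
\item[(a)] We have $\dim Z_3\le2$, $\dim Z_4\le3$ and $\dim Z_k\le k$. For $5\le k<n$, no $k$-dimensional component of $Z_k$ lies in a hyperplane.
\item[(b)] Let $p\nmid N$, and let $\kappa=\kappa_p(m)$ be the least $k\geq 3$ such that $m$ lies on $Z_k$ modulo $p$. Then
\[
F_p(m)\ll p^{-\frac12\max(\kappa,\sigma)},\qquad\Psi_{p^2}(m)\ll p^{-\max(\kappa,\sigma-1)}.
\]
\end{itemize}
\end{lem}
\begin{proof}
We begin with $p^2$. We have $\Psi_{p^2}(0)\ll p^{1-\sigma}$, and $\Psi_{p^2}(m)\ll p^{-n}\#\Gamma_m(\F_p)$ for $m\not\equiv0$. On the closure of $\Gamma_m$ the gradient is a multiple of $m$, so a single quadratic equation cuts out a subset of $S$. Hence $\dim\Gamma_m\le n-\sigma+1$.

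Let $Y_k$ be the closure of $\{0\}\cup\{m:\dim\Gamma_m\ge n-k\}$. The pairs $(x,m)$ with $x\in\Gamma_m$ form an irreducible variety of dimension $n$. So $\dim Y_k\le k$, and a component of dimension $k$ must be $V^*$. By Lemma \ref{geom}, $\dim Y_3\le2$ and $\dim Y_4\le3$. Off $Y_{k-1}$ we have $\Psi_{p^2}(m)\ll p^{-k}$.

Now let $\chi$ be the Legendre symbol, so that $A_p=\chi$, and let $\tau$ be its Gauss sum. Replace $x$ by $tx$ and average over $t\ne0$. This gives
\begin{equation}\label{swap}
F_p(m)=\frac\tau{p-1}\E_x\chi(C(x))\chi(m\cdot x)=\frac1{p-1}\sum_{a\ne0}\chi(a)\,\E_x\chi(m\cdot x)e_p(aC(x)).
\end{equation}
By Bertini's theorem there is a subspace of dimension $\sigma$ on which $C$ is nonsingular. Insert $\chi(m\cdot x)=\tau^{-1}\sum_t\chi(t)e_p(t\,m\cdot x)$ and apply Lemma \ref{lisse} on each coset of this subspace. We get $F_p(m)\ll p^{-\sigma/2}$ for every $m$.

The singular locus of $C|_{m^\perp}$ is $(S\cap m^\perp)\cup\Gamma_m$. Let $\mathcal E$ be the set of $m\ne0$ for which it has dimension at least $n-4$. If $m\notin\mathcal E$, then $C$ is nonsingular on a general $4$-dimensional subspace of $m^\perp$. The bad subspaces satisfy an equation of bounded degree, so for large $p$ there is a good one over $\F_p$. Apply Lemma \ref{lisse} to \eqref{swap} along this subspace, now with $t=m\cdot x$ as a coordinate. This gives $F_p(m)\ll p^{-5/2}$ off $\mathcal E$. The set $\mathcal E$ lies in the union of $Y_4$ and the annihilators of the $(n-4)$-dimensional components of $S$. These annihilators are proper subspaces.

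Take the stratification of Lemma \ref{weights}, chosen so that $\mathcal E$ is a union of strata. Put $Z_3=Y_3$. Let $Z_4$ be the union of $Y_4$ and the closures of the strata $U\subset\mathcal E$ with $k(U)\le4$. A $4$-dimensional stratum in $\mathcal E$ has its components in hyperplanes, so it has $k(U)=5$. Hence $\dim Z_4\le3$. For $5\le k<n$, let $Z_k$ be the union of $Y_k$ and the closures of all strata with $k(U)\le k$. All the conditions involved are constructible, so they persist modulo large primes. Both (a) and (b) follow.
\end{proof}

\subsection{Averages with cube-free modulus}\label{cubefree}
Put $z=X^{1/1000}$. If $\sigma=4$, let $\cW$ be the finite set of $3$-dimensional rational subspaces contained in $Z_4$. If $\sigma\ge5$, let $\cW$ be empty. Call a pair $(q,m)$ \emph{special} if either
\begin{itemize}
\item[(I)] $m\in W$ for some $W\in\cW$, or
\item[(II)] $n=6$, $m\notin Z_5$, and $\kappa_p(m)=6$ for every prime $p>z$ dividing $q$.
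\end{itemize}
For cube-free $u$, call $(u,m)$ \emph{ordinary} if it is not special or if $u$ has a square factor exceeding $z^{1/2}$.

We shall use Pila's theorem \cite{P}. An absolutely irreducible affine variety of dimension $k$ and degree $d\geq2$ has $O(Y^{k-1+1/d+\ve})$ integer points of norm at most $Y$. The constant depends only on $d$, $\ve$ and the ambient dimension.

\begin{lem}\label{cf}
Let $c\ge1$ and $U\le X^2$, and let $u\sim U$ run over cube-free integers coprime to $cN$.
\begin{itemize}
\item[(i)] For every $m$ we have $\sum_u|F_u(m)|\ll X^\ve U^{-1}$.
\item[(ii)] Let $\cB=\{m_0+cv:v\in\Z^n,\ |v|\le Y\}$ lie in $[-X^2,X^2]^n$, with $1\le Y\ll U^{1/3}$. Then
\[
\sum_{m\in\cB}\sum_u|F_u(m)|\ll X^\ve\,Y^3/U.
\]
For the sum over ordinary pairs, this bound may be multiplied by $Y^{-1/6}+z^{-1/16}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $u=dc_1^2$ with $d$ square-free. Lemma \ref{strata} gives $F_u(m)\ll u^\ve d^{-2}c_1^{-3}$, which proves (i). If $\sigma\ge5$, it gives $u^\ve d^{-5/2}c_1^{-4}$, and (i) holds with $U^{-3/2}$.

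For (ii), let the \emph{level} of $m$ be the least $k\geq 3$ with $m\in Z_k$. Suppose $k\ge4$. Write $u=u_0u_1$, where $u_1$ is composed of the primes with $\kappa_p(m)<k$. These primes divide a nonzero value of a fixed polynomial, so each $m$ allows $O(X^\ve)$ values of $u_1$. For each of them
\begin{equation}\label{u0}
\sum_{u_0}|F_{u_0u_1}(m)|\ll X^\ve U^{1-k/2}\lambda(u_1),\qquad\lambda(u_1)=\prod_{p^j\|u_1}p^{j(k-2-\kappa_p(m))/2}.
\end{equation}
Requiring $u_0$ to have a square factor exceeding $z^{1/4}$ saves a factor $z^{-1/8}$ in \eqref{u0}. If $u$ has a square factor exceeding $z^{1/2}$ and this saving is not available, then the radical of $u_1$ exceeds $z^{1/8}$.

\emph{Levels $3$ and $4$.} If $\sigma\ge5$, the total is $O(X^\ve Y^3U^{-3/2})$, which suffices. Let $\sigma=4$. By Pila's theorem, $O(Y^{5/2+\ve})$ vectors of $\cB$ lie in $Z_3$, or lie in $Z_4$ but in no $W\in\cW$. For these we use (i). There remain $O(Y^3)$ vectors of level $4$ that give special pairs. For these $\lambda(u_1)\le u_1^{-1/2}$, so \eqref{u0} gives both assertions.

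\emph{Level $5$.} Here $\lambda(u_1)\le1$. We claim that $\#(Z_5\cap\cB)\ll X^\ve Y^{13/3}$. By Lemma \ref{strata}(a) and Pila's theorem, we need only consider a $5$-dimensional component of degree $2$ defined over $\Q$. Then $n=6$, and the component is a quadric of rank at least $3$. Completing the square in two suitable variables puts it in the form $q_0=q_1(m_3,\dots,m_6)$, with $q_0$ a nondegenerate binary form and $q_1\ne0$. A nonzero value of $q_1$ has $O(X^\ve)$ representations in our range. The zeros of $q_1$ give $O(Y^3\cdot Y)$ points. This proves the claim, and level $5$ contributes $O(X^\ve Y^{13/3}U^{-3/2})$, which suffices.

\emph{A geometric sieve.} Choose a general basis of $\Z^n$. Then on each $Z_k$, every coordinate after the first $\dim Z_k$ satisfies a polynomial equation over those coordinates, with constant leading coefficient dividing $N$. Let $v$ be the product of the primes $p\mid u$ with $\kappa_p(m)\le4$. We claim that, for $k\ge5$,
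\begin{equation}\label{sieve}
\#\{(m,v):m\in\cB\cap Z_k\setminus Z_4,\ v\sim D\}\ll X^\ve Y^4(1+Y/D)^{k-4}.
\end{equation}
Indeed, $m_1,\dots,m_k$ determine $m$ up to $O(1)$ choices. For $4\le i\le k$ let $P_i(m_1,m_2,m_3,m_i)$ be the equation for $m_i$ on $Z_4$. If every $P_i$ vanishes at $m$, there are $O(Y^3)$ choices of $m$, each allowing $O(X^\ve)$ values of $v$. Otherwise some $P_i(m)$ is nonzero. We choose $m_1,m_2,m_3,m_i$ in $O(Y^4)$ ways and then $v\mid P_i(m)$. Each of the other $k-4$ coordinates now lies in $O(X^\ve)$ classes modulo $v$. This proves \eqref{sieve}.

\emph{Level $6$.} Let $v'$ be the product of the primes $p\mid u$ with $\kappa_p(m)=5$. Then $\lambda(u_1)\ll\min(v,U^{1/2})v'^{-1/2}$. By \eqref{u0} and \eqref{sieve}, the terms with $v\sim D$ and $v'\sim D'$ contribute
\begin{equation}\label{six}
\ll X^\ve U^{-2}\bigl(Y^4U^{1/2}+Y^6D^{-1}D'^{-1/2}\bigr)\ll X^\ve\frac{Y^3}U\bigl(Y^{-1/2}+(DD')^{-1/2}\bigr).
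\end{equation}
If $n=6$, then an ordinary pair either has the saving $z^{-1/8}$ in \eqref{u0} or has $vv'>z^{1/8}$, so we are done. If $n\ge7$, Pila's theorem gives $\#(Z_6\cap\cB)\ll Y^{11/2+\ve}$. So the contribution is also $O(X^\ve U^{-2}Y^{11/2}D)$. Using this for $D\le Y^{1/4}$ and \eqref{six} otherwise, we save $Y^{-1/4}$.

\emph{Levels above $6$.} Let $\pi$ be the projection to the first seven coordinates. For each $m\notin Z_6$, a general basis has $\pi(m)\notin\pi(Z_6)$. By the Noetherian property, finitely many bases suffice for all $m$. We fix one of them, and first sum over $m_8,\dots,m_n$.

Fix $u$ and the values $\kappa_p$ for $p\mid u$; the latter can be chosen in $O(u^\ve)$ ways. Let $u^{(i)}$ be the part of $u$ composed of primes with $\kappa_p\ge i$. Then
\[
F_u(m)\ll u^\ve\prod_{p^j\|u}p^{-j\min(\kappa_p,7)/2}\prod_{i=8}^n(u^{(i)})^{-1/2}.
\]
Given the earlier coordinates, $m_i$ lies in $O(u^\ve)$ classes modulo the radical of $u/u^{(i)}$. This radical is at least $(u/u^{(i)})^{1/2}$. So the sum over $m_i$ costs at most
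\[
u^\ve(u^{(i)})^{-1/2}\bigl(1+Y(u^{(i)}/u)^{1/2}\bigr)\ll u^\ve.
\]
We are left with a sum of the same kind in $\mathbb A^7$, with the cones $\pi(Z_3),\dots,\pi(Z_6)$ and vectors of level $7$. Here $\lambda(u_1)\ll\min(v^2,U)$. By \eqref{u0} and \eqref{sieve} the total is
\[
\ll X^\ve U^{-5/2}(Y^4U+Y^7)\ll X^\ve Y^{-1/2}\,Y^3/U.\qedhere
\]
\end{proof}

\subsection{Averages with cube-full modulus}\label{cubefull}
We treat the cube-full part of the modulus together with the integral. The first two lemmas count vectors that are close to a multiple of a gradient both modulo $c$ and over $\R$.

\begin{lem}\label{weyl}
Let $(a,c)=1$, $H\ge1$, $\beta\in\R\setminus\{0\}$ and $\zeta\in\R^n$. Then
\begin{multline*}
\E_{x\,(c)}\int_{|y|\le B}\#\bigl\{m\equiv a\nabla C(x)\ (c):|m-\beta\nabla C(y)-\zeta|\le c/H\bigr\}\,dy\\
\ll\Bigl(1+\frac{H^2}{|\beta|}\Bigr)^n\Bigl(\frac1{H^6}+\frac1{H^3|\beta|}\Bigr).
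\end{multline*}
\end{lem}
\begin{proof}
Majorise the condition on $m$ by a function with compactly supported Fourier transform, and majorise the range of $y$ by a smooth $\phi$. By Poisson summation the left side is
\[
\ll H^{-n}\sum_{|r|\le H}\bigl|\E_xe_c(ar\cdot\nabla C(x))\bigr|\,\Bigl|\int\phi(y)e_c(\beta r\cdot\nabla C(y))\,dy\Bigr|.
\]
The quadratic form $r\cdot\nabla C$ has Hessian $M(r)$. Let $\rho$ be its rank and $\Delta$ a nonzero $\rho\times\rho$ minor. By Weyl differencing, the square of the first factor is at most the proportion of $x$ with $M(r)x\equiv0\pmod c$. This is at most $|\Delta|c^{-\rho}$. In the same way, the square of the second factor is $O((c/|\beta|)^\rho|\Delta|^{-1})$. So the product is $O(|\beta|^{-\rho/2})$, and the vectors of rank $\rho$ contribute
\[
\ll H^{\dim R_\rho-n-\rho}(H^2/|\beta|)^{\rho/2}.
\]
By Lemma \ref{geom}, the first exponent is at most $-6$ for $\rho\le1$ and at most $-5$ for $\rho\ge2$.
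\end{proof}

\begin{lem}\label{line}
For $v\in\Z^n$, $v'\in\R^n$ and $L>0$ we have
\[
\E_{a\in(\Z/c\Z)^\times}\int_{|\alpha|\le B}\#\{m\ne0:m\equiv av\ (c),\ |m-\alpha v'|\le L\}\,d\alpha\ll c^\ve\,\frac Lc\Bigl(1+\frac Lc\Bigr)^{n-1}.
\]
\end{lem}
\begin{proof}
Put $g=\gcd(v,c)$ and $\ell=L+|v'|$. A given $m$ has weight $O(c^\ve(g/c)(L/\ell))$. It must lie in the lattice $\Lambda=\Z v+c\Z^n\subset g\Z^n$, and in a tube through the origin of width $O(L)$ and length $O(\ell)$. As $m\ne0$, we may assume $\ell\gg g$.

The $k\times k$ minors of any $k$ vectors of $\Lambda$ are divisible by $gc^{k-1}$. So the product of its first $k$ successive minima is $\gg gc^{k-1}$. Hence a cube of side $L'=\max(L,g)$ contains $O((L'/g)(1+L/c)^{n-1})$ points of $\Lambda$. The tube is covered by $O(\ell/L')$ such cubes, and the lemma follows.
\end{proof}

Put $E_l(\lambda)=(\E_xg_l(x)^{1/\lambda})^\lambda$ and
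\[
\beta_l=E_l(3/5)+E_l(2/5)\,c^{-2/15}b^{-7/15}.
\]
By H\"older's inequality, $E_l(1)\le\beta_l$.

\begin{lem}\label{beta}
For some $\delta>0$ the series $\sum_l\beta_ll^\delta$, over $l$ cube-full away from $N$, converges.
\end{lem}
\begin{proof}
Both terms of $\beta_l$ are multiplicative, so let $l=p^j$. A cubic polynomial in one variable with fixed nonzero leading coefficient has $O(c^{2/3})$ roots modulo a prime power $c$. Hence $c\mid C(x)$ has probability $O(c^{-1/3})$, and $\beta_l\ll p^{3/2}c^{-2/15}$. This deals with large $j$ and with $p\mid N$.

It remains to show that $\beta_l\ll p^{-16/15}$ for $p\nmid N$ and $j\ge3$. If $j$ is even, then $p^2\mid c$. By Hensel's lemma and $\sigma\ge4$, the probability of $p^2\mid C(x)$ is $O(p^{-2})$. So $\beta_l\ll p^{-6/5}+p^{-4/5-4/15}$. If $j$ is odd, Lemma \ref{geom} gives
\[
E_l(\lambda)\ll\max_\rho p^{(3-\rho)/2-\lambda\max(5-\rho,1)}.
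\]
This is $O(p^{-11/10})$ for $\lambda=3/5$ and $O(p^{-1/2})$ for $\lambda=2/5$. Hence $\beta_l\ll p^{-11/10}$.
\end{proof}

\begin{lem}\label{mixed}
Let $T\ge1$ and $RT\le X^2$. Put $L_*=R^{1/3}T^{-1/6}$ and $K_*=T^{1/2}L_*$, and suppose that $K/K_*$ and $L/L_*$ lie in $[X^{-\ve},X^\ve]$. Let $l=c^2b\le2R$ be cube-full away from $N$, and let $u$ run over cube-free integers coprime to $lN$. Then
\[
\sum_{u\sim R/l}\sum_{m\ne0}|F_{ul}(m)|\Psi_\infty(m;T,K,L)\ll X^{O(\ve)}T^{-1/15}\beta_l.
\]
If $c\le L_*$, then for the sum over ordinary pairs $(u,m)$ this bound may be multiplied by $(c/L_*)^{1/6}+z^{-1/16}$.
\end{lem}
\begin{proof}
We omit factors $X^{O(\ve)}$ and use $F_{ul}(m)\ll|F_u(m)|\Psi_l(m)$.

Suppose first that $c\le L_*$. Fix $\alpha$ and $y$ in the definition of $\Psi_\infty$, and fix $m$ modulo $c$. Then $m$ lies in $X^{O(\ve)}$ sets $\cB$ with $Y=L_*/c$. With $U=R/l$ we have $Y^3/U=T^{-1/2}b/c\ll1$. Also $\sum_{m\,(c)}\Psi_l(m)=(c/b)E_l(1)$. So Lemma \ref{cf}(ii) and \eqref{gamma} give the bound $T^{-1/6}E_l(1)$, with the stated saving for ordinary pairs.

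Now suppose that $H=c/L_*>1$. From $l\le2R$ we get
\begin{equation}\label{H}
bH^3\ll cT^{1/2}=HK_*.
\end{equation}
Let $\cN$ be the number of $m\ne0$ with $m\equiv a\nabla C(x)\pmod c$ and $|m-\alpha K\nabla C(y)|\le L$. Write $\langle\cdot\rangle$ for the average over $a,x$ combined with the integral over $\alpha,y$. By Lemma \ref{cf}(i), our sum is
\[
\ll\frac lR\cdot\frac cb\,T^{1/2}\langle g_l\gamma_T\cN\rangle=H^3\langle g_l\gamma_T\cN\rangle\le H^3\langle g_l^{1/\lambda}\gamma_T\cN\rangle^\lambda\langle\cN\rangle^{1-\lambda}
\]
for any $0<\lambda<1$. Lemma \ref{line} and \eqref{gamma} give $\langle g_l^{1/\lambda}\gamma_T\cN\rangle\ll E_l(\lambda)^{1/\lambda}T^{-1/6}H^{-1}$. Lemma \ref{weyl} and \eqref{H} give
\[
\langle\cN\rangle\ll H^{-6}+H^{-2}(cT^{1/2})^{-1}.
\]
If the first term is the larger, we take $\lambda=3/5$ and obtain $T^{-1/10}E_l(3/5)$. Otherwise we take $\lambda=2/5$ and obtain, using \eqref{H},
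\[
T^{-1/15}E_l(2/5)H^{7/5}(cT^{1/2})^{-3/5}\ll T^{-1/15}E_l(2/5)c^{-2/15}b^{-7/15}.\qedhere
\]
\end{proof}

\subsection{Lemmas on sheaves}\label{sheaves}
We now prove the two results used in Lemma \ref{strata}. Here $\chi$ is the quadratic character of the finite field in question.

\begin{lem}\label{lisse}
Let $p>3$ and let $G\in\F_p[t,x_1,\dots,x_k]$ have degree $3$. Suppose that the part of $G$ of degree $3$ in $x$ is a nonsingular form. Then
\[
\sum_{t,x}\chi(t)e_p(G(t,x))\ll_kp^{(k+1)/2}.
\]
\end{lem}
\begin{proof}
Let $\varpi$ be the projection to the $t$-line and $\mathcal L_\psi$ the Artin--Schreier sheaf. By Deligne \cite[3.7.2--3.7.3]{D}, the sheaves $R^i\varpi_!\mathcal L_\psi(G)$ vanish for $i\ne k$, and the remaining sheaf $\mathcal G$ is lisse on all of $\mathbb A^1$ and pure of weight $k$. So inertia at $0$ acts on $\mathcal G\otimes\mathcal L_\chi$ through a nontrivial scalar character. Hence $H^2_c(\mathbb G_m,\mathcal G\otimes\mathcal L_\chi)=0$. The group $H^1_c$ has weights at most $k+1$. It is a cohomology group of the $(k+1)$-variable sum, so its dimension is bounded in terms of $k$ by Katz \cite[Theorem 12]{K}.
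\end{proof}

\begin{lem}\label{weights}
One can partition $\mathbb A^n\setminus\{0\}$ into finitely many smooth, $\Q$-irreducible, locally closed cones $U$, refining any given constructible partition into cones, with the following property. Put $k(U)=\dim U+1$ if each geometric component of $U$ lies in a hyperplane, and $k(U)=\dim U$ otherwise. Then $F_p(m)\ll p^{-k(U)/2}$ for $p\nmid N$ and $m\in U(\F_p)$.
\end{lem}
\begin{proof}
Define $F(m)$ over $\F_q$, $q=p^r$, by the same formula as $F_p(m)$. By homogeneity,
\[
|F(m)|=q^{1/2-n}\Bigl|\sum_{m\cdot x=1}\chi(C(x))\Bigr|.
\]
The sum on the right is the trace function of a constructible $\ell$-adic complex on $\mathbb A^n\setminus\{0\}$ over $\Z[1/N]$, where $\ell\mid N$. It is mixed of integral weights \cite[3.3.1]{D}, and it is equivariant under scaling up to a twist by $\mathcal L_\chi$. After enlarging $N$, we can choose conical strata on which its cohomology sheaves are lisse. Their ranks do not depend on $p$.

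Fix $p$ and a geometrically irreducible component $U'$ of $U$ defined over $\F_p$. Write the complex on $U'$ as an integral combination of distinct irreducible lisse sheaves. Each of these is pure. If the combination is zero there is nothing to prove. Otherwise let $j$ be the largest weight that occurs, and put $k=2n-1-j$. Then $F_p(m)\ll p^{-k/2}$ on $U'$, uniformly in $p$. On the other hand, the orthogonality relations for pure sheaves, which follow from \cite[3.3.1]{D}, give
\[
\limsup_{r\to\infty}\ q^{k-\dim U}\sum_{m\in U'(\F_q)}|F(m)|^2\ge1.
\]
Since $\sum_m|F(m)|^2\le1$ by Parseval's identity, we get $k\ge\dim U$.

Suppose that $U'\subset v^\perp$ with $v\ne0$. We may take $v\in\F_p^n$. Modulo $p$ the form $C$ is absolutely irreducible and depends on the direction $v$. So $s\mapsto C(x+sv)$ is nonconstant and square-free for all $x$ outside a hypersurface. Weil's bound gives
\[
\sum_{m\in v^\perp}|F(m)|^2=\E_x\bigl|\E_s\chi(C(x+sv))\bigr|^2\ll q^{-1}.
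\]
Hence $k\ge\dim U+1$ in this case.
\end{proof}

\section{Additional Results}\label{add}
In this section either $W\in\cW$ and $k=4$, or $n=6$, $W=\Q^6$ and $k=6$. In both cases $\dim W=3(k/2-1)$. For $s$ square-full away from $N$, let $\overline\Psi_s$ be the mean value of $\Psi_s$ on $W\cap\Z^n$.

\begin{lem}\label{ssum}
The series $\sum_s2^{\omega(s)}s^{k/2-1}\overline\Psi_s$ converges.
\end{lem}
\begin{proof}
The terms are multiplicative. With $s=c^2b$ we have
\[
s^{k/2-1}\overline\Psi_s\le(b/c)^{k/2-1}(c/b)E_s(1)\ll E_s(1).
\]
By Lemma \ref{beta}, it remains to consider $s=p^2$ with $p\nmid N$. For $k=6$ the middle expression is $O(p^{-2})$. For $k=4$, Lemma \ref{strata} gives $p^2\overline\Psi_{p^2}\ll p^{-1}(p^3\cdot p^{-4}+p^2\cdot p^{-3})\ll p^{-2}$.
\end{proof}

\begin{lem}\label{large}
Let $s\le z$ and $D\le z^4$. Let $\cD$ be a set of square-free integers $d\sim D$ coprime to $sN$, and put
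\[
S_\cD(m)=\max_{\mathcal I}\Bigl|\sum_{d\in\cD\cap\mathcal I}F_d(m)\Bigr|,
\]
the maximum being over intervals. If $\cB$ is any cube of side $L\ge z^{40}$, then
\[
\sum_{m\in\cB\cap W\cap\Z^n}\Psi_s(m)S_\cD(m)\ll L^{\dim W}\,\overline\Psi_s\,D^{-k/2+\ve}|\cD|^{1/2}.
\]
\end{lem}
\begin{proof}
Enlarge $\cB\cap W$ to a cube of side $\asymp L$ with respect to a basis of $W\cap\Z^n$. By \eqref{hom}, $F_p$ has mean zero on $W$. So for $d\ne d'$ the function $F_d\overline{F_{d'}}$ has mean zero on each class modulo $s$. The mean of $|F_d|^2$ on such a class is $O(d^{-k+\ve})$, by Parseval's identity if $k=6$ and by Lemma \ref{strata} if $k=4$. Since $|F_d|\le1$, incomplete periods change each mean by $O(sD^2/L)$. As $sD^9\le L$, every $\cD'\subset\cD$ satisfies
\[
\sum_m\Psi_s(m)\Bigl|\sum_{d\in\cD'}F_d(m)\Bigr|^2\ll L^{\dim W}\,\overline\Psi_s\,D^{-k+\ve}|\cD'|.
\]
Every interval of integers in $(D,2D]$ is a union of $O(\log 4D)$ dyadic intervals. So the same bound, with $\cD'=\cD$, holds for $\sum_m\Psi_sS_\cD^2$. Now apply Cauchy's inequality.
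\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Write $q=sd$, where $d$ is the product of the primes $p\nmid N$ with $p\,\|\,q$. Call $(q,m)$ \emph{critical} if it is special and $m\ne0$, $q>X$, $s\le z$. We split the double sum in \eqref{expand} as $\Upsilon_1+\Upsilon_2+\Upsilon_3$. Here $\Upsilon_1$ contains the terms with $m=0$, $\Upsilon_3$ contains the critical terms, and $\Upsilon_2$ contains the rest.

In $\Upsilon_2$ and $\Upsilon_3$ we use the ranges $q\sim R$ with $R=2^iX$, $i\in\Z$, and bound the integrals by Lemma \ref{integral}. Put $\theta=TR/Q$. In the notation of Lemma \ref{mixed}, the parameters that occur are
\begin{equation}\label{KL}
K=\theta^{2/3}K_*,\qquad L=\nu\theta^{2/3}L_*,\qquad\theta\le\nu.
\end{equation}
The trivial bound $F_q(m)\ll q^{1/2}$ shows that the terms with $\nu>X^\ve$ are negligible. There remain $O(\log^3X)$ triples $(R,T,\nu)$.

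\subsection{$\Upsilon_2$}
For each triple we must bound
\[
\Sigma(K,L)=\sum|F_q(m)|\Psi_\infty(m;T,K,L),
\]
the sum being over non-critical pairs with $q\sim R$ and $m\ne0$. If $\theta\ge X^{-\ve}$, Lemma \ref{mixed} applies directly.

If $\theta<X^{-\ve}$, we first dilate $m$. There are $\gg\theta^{-1/3}/\log X$ primes $j\sim\theta^{-1/3}$ that do not divide $q$. For these we have $F_q(j^2m)=F_q(m)$, the pair $(q,j^2m)$ is again non-critical, and
\[
\Psi_\infty(m;T,K,L)=\Psi_\infty(j^2m;T,j^2K,j^2L).
\]
Each nonzero vector in our range has the form $j^2m$ in $O(\log X)$ ways. Averaging over $j$ and enlarging $B$, we get
\begin{equation}\label{dilate}
\Sigma(K,L)\ll X^\ve\theta^{1/3}\,\Sigma(K_*,4\nu L_*).
\end{equation}
Lemma \ref{mixed} applies to the right side.

Write $q=ul$, with $l$ cube-full away from $N$ and $u$ cube-free and coprime to $lN$. We sum Lemma \ref{mixed} over $l$ using Lemma \ref{beta}. There are three cases.
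\begin{itemize}
\item If $l>z^{1/2}$ or $T>z$, we save a fixed power of $z$.
\item If $T\le z$ and $R<X$, then $\theta<zX^{-1/2}$, and \eqref{dilate} saves a fixed power of $X$.
\item If $T\le z$, $R\ge X$ and $l\le z^{1/2}$, then $(u,m)$ is ordinary and $L_*/c\ge X^{1/4}$. The last part of Lemma \ref{mixed} saves a fixed power of $X$.
\end{itemize}
For $\ve$ small enough we conclude that $\Upsilon_2\ll X^{-\delta}$.

\subsection{$\Upsilon_3$}
If $n\ge7$ and $\sigma\ge5$, there are no critical pairs. Otherwise we take absolute values over $m$ and treat each pair $(W,k)$ of section \ref{add} separately. When $k=6$ it is understood that $m\notin Z_5$. Fix $R\ge X$.

We factorise $d=d_1r$ as follows.
\begin{itemize}
\item[(a)] If the product of the primes $p\le z$ dividing $d$ is at most $z^3$, let $d_1$ be this product. Then all prime factors of $r$ exceed $z$.
\item[(b)] Otherwise let $d_1$ be the first partial product of the primes dividing $d$, in increasing order, that exceeds $z^3$. Its largest prime factor $p$ satisfies $p\le z$, and $z^3<d_1\le pz^3$. All prime factors of $r$ exceed $p$.
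\end{itemize}
Fix $s$, a range $d_1\sim D$, the class of $d_1$ modulo squares in $(\Z/8s\Z)^\times$, and in case (b) the prime $p$. There are $O(2^{\omega(s)})$ classes. Now $d_1$ runs over a set $\cD$ that depends on neither $r$ nor $m$, subject only to $sd_1r\sim R$. Condition (II) restricts only $r$ and $m$.

By \eqref{hom} and quadratic reciprocity, $F_{sd_1r}(m)$ equals $F_{d_1}(m)$ times a factor that is independent of $d_1\in\cD$. This factor is $O(\Psi_s(m)|F_r(m)|)$. Partial summation in $d_1$ therefore gives
\[
\Bigl|\sum_{\substack{q\sim R\\(q,m)\text{ critical}}}F_q(m)I_q(m)\Bigr|\ll\Xi(m)\max_{q\sim R}\bigl(|I_q(m)|+|q\partial_qI_q(m)|\bigr),
\]
where
\[
\Xi(m)=\sum_{s\le z}\sum_{\cD}\Psi_s(m)S_\cD(m)\sum_{r\asymp R/(sD)}|F_r(m)|,
\]
and $r$ is subject to the conditions above.

In case (a), $r$ has $O(1)$ prime factors, and $F_r(m)\ll r^{-k/2}$ by Lemma \ref{strata} and (II). The upper bound sieve leaves $O(R/(sD\log X))$ values of $r$. So the sum over $r$ is $O((R/sD)^{1-k/2}/\log X)$.

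In case (b), the sum over $r$ is $O(X^\ve(R/sD)^{1-k/2})$. For $k=4$ this is Lemma \ref{cf}(i). For $k=6$ it follows from the argument for \eqref{u0}, since $p^2F_p(m)\ll1$ for all $m$. Moreover $D\gg z^3$ in this case, and $\sum_p|\cD|^{1/2}\ll(zD)^{1/2}$ by Cauchy's inequality.

Let $\cB$ be a cube of side $L'\ge z^{40}$ in $[-X^2,X^2]^n$. Lemmas \ref{large} and \ref{ssum} give
\[
\sum_{m\in\cB\cap W}\Xi(m)\ll L'^{\dim W}R^{1-k/2}\Bigl(\frac1{\log X}\sum_DD^{-1/2+\ve}+X^\ve z^{-1}\Bigr)\ll\frac{(L'^3/R)^{k/2-1}}{\log X}.
\]
For fixed $\alpha$ and $y$ in $\Psi_\infty$, we apply this with $L'=2L+z^{40}$. By \eqref{KL} we have $L^3/R=\nu^3\theta^2T^{-1/2}$, and $k/2-1$ is $1$ or $2$. Using \eqref{gamma}, we find that
\[
\Upsilon_3\ll X^{-1}+\frac1{\log X}\sum_{\nu\le X^\ve}\sum_T\sum_{\substack{R\ge X\\ \theta\le\nu}}\nu^{-A}\,T^{1/3}\Bigl(\nu^8\theta^2T^{-1/2}+\frac{z^{240}}R\Bigr).
\]
The first term in the bracket has a bounded sum, as $\nu$, $T$ and $\theta$ run over geometric progressions. The second contributes $O(X^{-1/2})$, since $T\le X^{1/2+\ve}$. Hence $\Upsilon_3\ll1/\log X$.

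\subsection{$\Upsilon_1$, the singular series and integral, and conclusion}
We apply Lemma \ref{weyl} twice, each time keeping only the term $m=0$. With $H=c^{1/3}$ and $\beta=c^{2/3}$, it shows that $c\mid\nabla C(x)$ has probability $O(c^{-5/3})$. With $c=1$ and $\beta=H^2$, it shows that $\{|y|\le B:|\nabla C(y)|\le\eta\}$ has measure $O(\eta^{5/3})$.

The first estimate and Lemma \ref{major} give $F_l(0)\ll b^{1/2}c^{-2/3}$. For odd $p$ and odd $j$ we have $F_{p^j}(0)=0$ by \eqref{hom}. Also $F_{p^2}(0)\ll p^{-3}$. Hence $\sum_q|F_q(0)|q^\delta$ converges for some $\delta>0$. By multiplicativity, $\sum_qF_q(0)=\mathfrak S$, and the product converges absolutely. If $C(x_0)\ne0$, then $(C(x_0)x_0,C(x_0)^2)$ is a nonsingular integer solution of $C(x)=y^2$. By Hensel's lemma every local factor is positive, so $\mathfrak S>0$.

On a segment parallel to the $i$-th axis, the set where $|C|\le\mu$ and $|\partial_iC|>\eta$ has measure $O(\mu/\eta)$. Taking $\eta=\mu^{3/8}$ in the second estimate, we see that $\{|y|\le B:|C(y)|\le\mu\}$ has measure $O(\mu^{5/8})$. So $\mathcal J$ converges absolutely, and \eqref{h1} and \eqref{h2} give
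\[
I_q(0)=\mathcal J+O\bigl(\min(1,q/Q)^{1/8}\bigr).
\]
Thus $\Upsilon_1=\mathcal J\mathfrak S+O(X^{-\delta})$. Together with \eqref{expand} and the bounds for $\Upsilon_2$ and $\Upsilon_3$, this proves Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{sharp}]
The partial derivatives of the form are linearly independent. Its singular locus is the union of $\{x_1=x_3=x_4^2+\dots+x_n^2=0\}$ and $\{x_3=\dots=x_n=0\}$, so $\sigma=3$.

Take $w(x)=\phi(x_1/\eta)w_0(x_2,\dots,x_n)$ with $0<\eta\le1$. Here $\phi\geq0$ is smooth and supported in $[-1,1]$, with $\phi(0)=1$. The function $w_0\ge0$ is smooth, nonzero and supported close to $(1,1,0,\dots,0)$. Then $C\ge1/2$ on the support of $w$, and $\mathcal J\ll\eta$. The solutions with $x_1=0$, $x_2=v^2$ and $y=vx_3$ show that $\Upsilon(X)\gg X^{n-3/2}$, uniformly in $\eta$. Letting $\eta\to0$ rules out every value of $\mathfrak S$.
\end{proof}

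\begin{thebibliography}{99}
\bibitem{BBGW} D. Bonolis, T. Browning, J. Glas and V. Y. Wang, \emph{The Artin--Davenport conjecture on cubic forms}, arXiv:2610.08226.
\bibitem{Dav} H. Davenport, \emph{Cubic forms in sixteen variables}, Proc. Roy. Soc. Ser. A 272 (1963), 285--303.
\bibitem{D} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem{DW} Y. Diao and L. Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.
\bibitem{FK} \'E. Fouvry and N. Katz, \emph{A general stratification theorem for exponential sums, and applications}, J. Reine Angew. Math. 540 (2001), 115--166.
\bibitem{GS} L. Grimmelt and W. Sawin, \emph{Representation of squares by nonsingular cubic forms}, arXiv:2204.09396.
\bibitem{HB} D. R. Heath-Brown, \emph{Cubic forms in ten variables}, Proc. London Math. Soc. (3) 47 (1983), 225--257.
\bibitem{H9} C. Hooley, \emph{On nonary cubic forms}, J. Reine Angew. Math. 386 (1988), 32--98.
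\bibitem{H8} C. Hooley, \emph{On octonary cubic forms}, Proc. London Math. Soc. (3) 109 (2014), 241--281.
\bibitem{K} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.
\bibitem{P} J. Pila, \emph{Density of integral and rational points on varieties}, Ast\'erisque 228 (1995), 183--187.
\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013), 105--120.
\bibitem{W} V. Y. Wang, \emph{Diagonal cubic forms and the large sieve}, arXiv:2108.03395.
\bibitem{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.
\end{thebibliography}
\end{document}
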